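\documentclass[final]{siamltex}
\usepackage{amsmath}
\usepackage{amsfonts}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fE}{\mathfrak{E}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\title{Exact closure in the method of moments for Nonlinear Schr\"odinger Equations: Classification and Applications.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The method of moments is known to give the exact evolution of the width of a solution of a Nonlinear Schr\"odinger equation when the nonlinearity is critical and the potential is harmonic and isotropic. We prove that no other nonlinear equation with smooth coefficients has this property, whatever finite set of auxiliary quantities is used and whatever equations relate them. More generally, we give a finite test which decides whether a moment of any order belongs to a closed system, the only exception being moments of order higher than two of the one-dimensional cubic equation. We also find all equations for which the center or the second moment close, and all linear equations for which the width does. For repulsive power nonlinearities we bound the error of the Thomas-Fermi equation for the width.
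\end{abstract}

\section{Introduction}

Nonlinear Schr\"odinger (NLS) equations govern light beams in nonlinear media, Bose-Einstein condensates and many other wave phenomena \cite{Sulem,Dalfovo}. We study them in the form
\begin{equation}\label{NLS}
i\frac{\partial u}{\partial t}=-\frac12\Delta u+f(x,t,|u|^2)u,\qquad x\in\R^n,
\end{equation}
with $f$ real. Writing $\rho=|u|^2$, the usual model is
\begin{equation}\label{usual}
f=V(x,t)+g(\rho,t),
\end{equation}
but we also allow nonlinear terms which vary in space.

Since Eq. \eqref{NLS} can seldom be solved, one often follows a few integrals of the solution instead. The main ones are the mass, the first and second moments and the width $W$,
\begin{equation}\label{basic}
M=\int\rho,\quad \cX=\int x\rho,\quad \cI=\int|x|^2\rho,\quad W^2=\frac{\cI}{M}-\frac{|\cX|^2}{M^2}.
\end{equation}
The method of moments looks for a finite closed system of ordinary differential equations containing such quantities.

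The method goes back to Vlasov, Petrishchev and Talanov \cite{VPT}, who treated the cubic equation in two dimensions. That case remains solvable in an isotropic trap \cite{PR,GPT,GP}, a fact related to conformal symmetry \cite{PR,Ghosh}. The most general study is due to P\'erez-Garc\'{\i}a, Torres and Montesinos \cite{PTM}. They take an isotropic harmonic potential and require a closed system for three chosen moments, namely $\cI$, its derivative, and the sum of the kinetic and interaction energies. This leads them to $g=g_0\rho^{2/n}$ with $g_0$ constant.

Such a calculation leaves open whether other equations become solvable with more moments, different moments or nonlinear relations among them. For modulated nonlinearities it was remarked in \cite{MPT} that adding moments does not help. More recently, Yang, Chen, Zhu and Kevrekidis \cite{YCZK} have sought closures numerically, including cases in which none is known. To our knowledge, no theorem rules these possibilities out. In this paper we obtain the following results.

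(i) Every finite closure reduces to a linear one (Theorem \ref{th:linear}). For a nonlinear equation, a moment closes if and only if its time derivatives stay in an explicit space of dimension $n(n+3)/2+4$ (Theorem \ref{th:main}). The only exception concerns high-order moments of the one-dimensional cubic equation.

(ii) For a nonlinear equation, the width closes if and only if
\begin{equation}\label{answer}
f=\tfrac12\lambda^2(t)|x|^2+b(t)\cdot x+c(t)+g_0\rho^{2/n},
\end{equation}
where $g_0$ is constant and $\lambda^2$ denotes a real function of either sign (Theorem \ref{th:width}). We also settle the same question for $\cI$, for $\cX$ and for the width in the linear case. In these equivalences the new part is the necessity.

(iii) For repulsive powers, the failure of closure is confined to one bounded coefficient. This gives an error bound in the Thomas-Fermi limit (Theorem \ref{th:TF}), which is treated heuristically in \cite{PTM}.

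One of our tools is a description of the conservation laws of Eq. \eqref{NLS} (Proposition \ref{pr:laws}), for which we claim no novelty. Its proof follows the formal symmetry method of Mikhailov, Shabat and Yamilov \cite{MSY}, and the scarcity of invariants in several dimensions goes back to Zakharov and Schulman \cite{ZSc}. The associated point symmetries, with the same bound $n(n+3)/2+4$, were described by Kurujyibwami and Popovych \cite{KP}. We prove the precise form that we need.

\section{Preliminary considerations}

Time ranges over an open interval $T$, and $f$ is smooth on $\R^n\times T\times(0,\infty)$. Nothing is assumed at $\rho=0$ or at infinity. Let $F$ be a smooth function with $F_\rho=f$, and put
\[
j=\im(\bar u\nabla u),\qquad U=\partial_\rho(\rho f),\qquad q=f_\rho u^2,\qquad h=-\tfrac12\Delta+U .
\]
Subscripts and $\nabla$ applied to $f$, $F$ or $U$ denote partial derivatives in the variables $(x,t,\rho)$.

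We call the equation \emph{nonlinear} if, for each $t\in T$, the function $U_\rho$ is nonzero at some $(x,\rho)$. When $\rho f\to0$ as $\rho\to0$, this just says that $f$ depends on $\rho$ at each time. We call it \emph{exceptional} if $n=1$ and, on some time interval, $U_\rho$ depends only on $t$. Under the same condition at $\rho=0$, this is the cubic case $f=V(x,t)+g_0(t)\rho$.

\subsection{The loss term}\label{loss}

As in \cite{PTM}, a term $-i\sigma(t)u$ on the right of Eq. \eqref{NLS} is removed by multiplying $u$ by $e^{\int\sigma}$. This replaces $f(x,t,\rho)$ by $f(x,t,e^{-2\int\sigma}\rho)$ and does not change $W$. Our results therefore include linear losses.

\subsection{States and differential functions}

Fix a smooth function $u_*$ without zeros, for instance a Gaussian. We test closure only on the set of \emph{states}
\[
\cU=\{u_*e^{v}:\ v\in C_c^\infty(\R^n;\mathbb{C})\}.
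\]
Using so small a set makes the necessity statements stronger. At finitely many distinct points we may prescribe any nonzero values of a state and finitely many of its derivatives, by taking for $v$ a sum of polynomials times cutoff functions.

A map $Y:\cU\to\R^N$ is called \emph{continuous} if $Y(u+\sum_l s_lv_l)$ is continuous near $s=0$ for each $u\in\cU$ and each finite family $v_l\in C_c^\infty$. Continuity in any Sobolev norm implies this.

A \emph{differential function} is a smooth function of $x$, $t$ and finitely many derivatives $u_\alpha,\bar u_\alpha$, defined for $u\neq0$. Its \emph{order} is the highest order of a derivative on which it depends. We write $D=(D_1,\dots,D_n)$ for the total space derivatives and $D_t$ for the total time derivative, with $u_t$ taken from Eq. \eqref{NLS}. For example, $D_t\rho=-D\cdot j$.

\section{The method of moments: Closed systems}\label{general}

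\subsection{Definition of the moments}

Let $P$ be a real differential function which is invariant under constant changes of the phase of $u$. The \emph{moment} with density $P$ is
\[
m(t,u)=\int_{\R^n}\bigl(P[u]-P[u_*]\bigr)\,dx,\qquad u\in\cU,
\]
written $m=\int P$. The subtraction makes the integral converge. If the usual integral exists, the two differ by a function of $t$, which has no effect on closure. All the moments of \cite{PTM} are of this type.

The derivative of $m$ in the direction $v\in C_c^\infty$ is $2\re\int S\bar v$, where
\[
S=S[m]=\sum_\alpha(-D)^\alpha\frac{\partial P}{\partial\bar u_\alpha}
\]
is the variational derivative \cite{Olver}. By following the paths $u_*e^{sv}$ we see that $m(t,\cdot)=0$ if and only if $S$ vanishes identically at time $t$. The \emph{order} of $m$ is that of $S$.

The following property of moments is the basis of all our results.

\begin{lemma}\label{le:indep}
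Let $m_1,\dots,m_N$ be linearly independent at time $t$. There are $u\in\cU$ and $v_1,\dots,v_N\in C_c^\infty$ such that $s\mapsto\bigl(m_i(t,u+\sum_l s_lv_l)\bigr)_{i=1}^N$ is a diffeomorphism near $s=0$. In particular, these moments cannot all be functions of a continuous map $Y:\cU\to\R^{N-1}$.
\end{lemma}

\begin{proof}
Consider the vectors $z=\bigl(2\re(\bar\zeta S[m_i])\bigr)_i\in\R^N$, for all $\zeta\in\mathbb{C}$, all $x$ and all values of $u$ and its derivatives. They span $\R^N$, since otherwise a nontrivial combination of the $m_i$ would have zero variational derivative. Choose a basis $z_1,\dots,z_N$ among them, obtained with numbers $\zeta_l$ at points $x^{(l)}$. A small displacement makes the points distinct and preserves the basis.

Take a state $u$ with the chosen values and derivatives at each $x^{(l)}$. Let $v_l=\zeta_l\varphi_\epsilon(x-x^{(l)})$, where $\varphi_\epsilon$ is a mollifier. As $\epsilon\to0$ the Jacobian matrix at $s=0$ tends to $(z_1,\dots,z_N)$, so it is invertible for small $\epsilon$.

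If the moments were functions of $Y$, then $s\mapsto Y(u+\sum s_lv_l)$ would be a continuous injection of a ball of $\R^N$ into $\R^{N-1}$. This contradicts the invariance of domain.
\end{proof}

\subsection{Moment equations}

The time derivative of $m=\int P$ is the moment $\cD m=\int D_tP$. Up to a divergence, $D_tP=P_t+2\re(S\bar u_t)$, and the linearization of $u_t$ is $v\mapsto-ihv-iq\bar v$. Varying $u$ and using the symmetry of the second variation of $m$, we get
\begin{equation}\label{SD}
S[\cD m]=D_tS+ihS-iq\bar S .
\end{equation}
In particular, $\cD m$ does not depend on the density chosen for $m$.

Let $H=\int(\frac12|\nabla u|^2+F)$ be the energy. For a function $e(x,t)$ and a vector field $Z(x,t)$, the usual balance laws of mass, momentum and energy give
\begin{subequations}\label{balance}
\begin{align}
\cD\int e\rho&=\int(e_t\rho+\nabla e\cdot j),\\
\cD\int Z\cdot j&=\int\Bigl[Z_t\cdot j+\sum_{k,l}\partial_lZ_k\re(\partial_ku\,\partial_l\bar u)-\tfrac14\rho\,\Delta\dv Z\nonumber\\
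&\qquad\qquad+(\rho f-F)\dv Z-Z\cdot\nabla F\Bigr],\\
\cD H&=\int F_t .
\end{align}
\end{subequations}

\subsection{Reduction of general closures to linear ones}

We compare four conditions on a moment $m$ over an open interval $T'\subset T$.
\begin{itemize}
\item[(C1)] There are moments $m_1=m,m_2,\dots,m_N$ and arbitrary functions $\Psi_i$ such that $\cD m_i=\Psi_i(t,m_1,\dots,m_N)$ on $T'\times\cU$.
\item[(C2)] For each $t\in T'$ there are $N$ and a continuous $Y:\cU\to\R^N$ such that all the $\cD^km(t,u)$, $k\ge0$, are functions of $Y(u)$.
\item[(C3)] For each $t\in T'$ the moments $m,\cD m,\cD^2m,\dots$ are linearly dependent at time $t$.
\item[(C4)] On $T'$ we have $m=\sum_{i=1}^rc_i(t)Q_i$, where the $c_i$ are smooth and the $Q_i$ are moments with $\cD Q_i=0$.
\end{itemize}

Condition (C1) is closure of the moment equations in the usual sense. Condition (C2) admits auxiliary quantities which need not be moments. To interpret it, suppose that each state is the initial datum of a solution along which $m$ may be differentiated repeatedly under the integral sign. This holds for the moments in \eqref{basic} when $u_*$ is a Gaussian and the equation is locally solvable in the Schwartz class, as it is for polynomial $g$ and harmonic $V$. Then (C2) holds whenever finitely many continuous functionals of the datum determine $m$ for a short time. It thus covers any exact finite-dimensional model. When smooth solutions are not available, our statements concern the moment equations themselves, as those of \cite{PTM} do.

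\begin{theorem}\label{th:linear}
If one of the conditions {\rm(C1)--(C4)} holds on $T'$, then all of them hold on a subinterval of $T'$.
\end{theorem}

\begin{proof}
If (C4) holds, then $\cD^km=\sum c_i^{(k)}Q_i$, and (C2) follows with $Y=(Q_i)$. By Lemma \ref{le:indep}, (C2) implies (C3).

Moments $y_1,\dots,y_r$ are independent at time $t$ exactly when $\det\bigl(y_i(t,u_l)\bigr)\ne0$ for some states $u_l$. Hence independence is an open condition on $t$. By Cramer's rule, a moment which stays in the span of independent moments has smooth coefficients.

Assume (C3), and let $T_r$ be the set of times at which $m,\dots,\cD^rm$ are dependent. These sets are closed in $T'$ and cover it. By Baire's theorem there is a least $r$ such that $T_r$ has interior. On some subinterval, then, $m,\dots,\cD^{r-1}m$ are independent and
\begin{equation}\label{linode}
\cD^rm=\sum_{k<r}\gamma_k(t)\cD^km .
\end{equation}
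This gives (C1).

Finally, assume (C1). At each time $\cD m_i$ lies in the span of $m_1,\dots,m_N$. Otherwise, by Lemma \ref{le:indep}, the values of $\cD m_i$ and of a basis of that span would fill an open set, whereas they lie on a graph. Near a time at which the span has maximal dimension, a fixed subfamily $y=(y_1,\dots,y_r)$ is a basis. There $\cD y=L(t)y$ with $L$ smooth. If $\Gamma(t)$ is a fundamental matrix of this system, the components of $\Gamma^{-1}y$ are conserved, and (C4) follows.
\end{proof}

We say that $m$ \emph{closes} if every interval in $T$ has a subinterval on which these conditions hold. In particular, $m$ closes if any one of them holds on all of $T$.

\section{General results for nonlinear equations}\label{nonlinear}

\subsection{Elementary moments}

Put $\cP=\int j$ and $\cV=2\int x\cdot j$. Let $\fE(t)$ be the space spanned at time $t$ by
\begin{equation}\label{elem}
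H,\quad\cV,\quad\cI,\quad\int(x_kj_l-x_lj_k)\ \ (k<l),\quad\cP_l,\quad\cX_l,\quad M .
\end{equation}
We call its elements \emph{elementary}. We have
\[
S\Bigl[\tau H+\int Z\cdot j+\int e\rho\Bigr]=\tau\bigl(-\tfrac12\Delta u+fu\bigr)-iZ\cdot\nabla u-\tfrac i2(\dv Z)u+eu .
\]
Comparing derivatives of $u$ of each order, we see that the moments \eqref{elem} are independent at every time, so that
\[
\dim\fE(t)=d_n:=\frac{n(n+3)}{2}+4 .
\]
The same comparison shows that, for a density $\Theta(x,t,\rho)$,
\begin{equation}\label{test}
\int\Theta\in\fE(t)\iff\Theta_\rho(\cdot,t,\cdot)\in\Pi:=\operatorname{span}\{1,x_1,\dots,x_n,|x|^2\}.
\end{equation}

\subsection{Conservation laws}

By Theorem \ref{th:linear}, we must find the conserved moments.

\begin{proposition}\label{pr:laws}
Let the equation be nonlinear and let $\cD Q=0$ on an interval $T'$. Then one of the following holds.

{\rm(a)} $Q=\tau H+\int Z\cdot j+\int e\rho$, where
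\[
Z=-\tfrac12\dot\tau x+\Omega x+\beta,\qquad e=\tfrac14\ddot\tau|x|^2-\dot\beta\cdot x+\varepsilon,
\]
$\Omega$ is a constant antisymmetric matrix, and $\tau(t),\beta(t),\varepsilon(t)$ satisfy
\begin{equation}\label{determ}
\tau f_t-Z\cdot\nabla f+\dot\tau\bigl(f-\tfrac n2\rho f_\rho\bigr)+e_t=0 .
\end{equation}

{\rm(b)} $n=1$, $U_\rho$ depends only on $t$ in $T'$, and $Q$ has order at least three at \emph{every} time of $T'$.
\end{proposition}

\begin{proof}
\emph{Step 1: the symbol equations.} Write the linearization of $S[Q]$ as $v\mapsto Av+C\bar v$. The operators $A$ and $C$ have differential functions as coefficients, and $A$ is formally self-adjoint because the second variation is symmetric. Linearizing the identity $S[\cD Q]=0$ given by \eqref{SD}, we obtain
\begin{subequations}
\begin{align}
D_tA+i[h,A]+i(C\bar q-q\bar C)&\equiv0,\label{eqA}\\
D_tC+i(hC+Ch)-i(Aq+q\bar A)&\equiv0.\label{eqC}
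\end{align}
\end{subequations}
Here $\equiv$ means equality up to multiplication operators, while $D_t$ and the bar act on the coefficients.

Let $k$ be the larger of $2$ and the order of $A$ on $T'$. Let $a=a_k+\dots+a_0$ be the Weyl symbol of $A$ \cite[\S18.5]{Hormander}, with $a_l$ homogeneous of degree $l$ in $\xi$. It is real. The symbol of $i[h,A]$ is $\xi\cdot Da-DU\cdot\partial_\xi a$ plus terms of degree at most $k-3$.

If $C\neq0$, the order of $hC+Ch$ exceeds that of $C$ by two. Hence \eqref{eqC} shows that $C$ has order at most $k-2$, and that the part of degree $k-2$ of its symbol is
\begin{equation}\label{symC}
q\,\frac{a_k(\xi)+a_k(-\xi)}{|\xi|^2}.
\end{equation}
The factor multiplying $q$ is real and even in $\xi$. Therefore the terms of order $k-2$ in $C\bar q-q\bar C$ cancel, and \eqref{eqA} gives
\begin{subequations}
\begin{align}
\xi\cdot Da_k&=0,\label{s0}\\
\xi\cdot Da_{k-1}&=-D_ta_k,\label{s1}\\
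\xi\cdot Da_{k-2}&=-D_ta_{k-1}+DU\cdot\partial_\xi a_k,\label{s2}\\
\xi\cdot Da_{k-3}&=-D_ta_{k-2}+DU\cdot\partial_\xi a_{k-1}\qquad(\text{if }k\ge3).\label{s3}
\end{align}
\end{subequations}

\emph{Step 2: dependence on $u$.} Fix $\xi\ne0$. For a real differential function $\phi$ of order at most $r$, put $\sigma_r\phi=\sum_{|\alpha|=r}\eta^\alpha\,\partial\phi/\partial u_\alpha$, with $\eta\in\R^n$. Then
\begin{equation}\label{raise}
\sigma_{r+1}(\xi\cdot D\phi)=(\xi\cdot\eta)\,\sigma_r\phi .
\end{equation}
So $\xi\cdot D$ raises the order by exactly one, unless $\phi$ depends only on $(x,t)$. By \eqref{s0} and \eqref{s1}, $a_k$ and $a_{k-1}$ depend only on $(x,t,\xi)$. By \eqref{s2}, $a_{k-2}$ contains no derivatives of $u$, and the coefficients of $\nabla u$ give $\xi\,\partial a_{k-2}/\partial u=U_\rho\bar u\,\partial_\xi a_k$. Taking the scalar product with $\xi$ and setting $\mu=ka_k/|\xi|^2$, we find
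\begin{equation}\label{ak2}
a_{k-2}=\mu U+e(x,t,\xi),\qquad U_\rho\,(\partial_\xi a_k-\mu\xi)=0 .
\end{equation}

We shall use the following remark twice. If a polynomial $\phi(x,\xi)$ in $\xi$ satisfies $\xi\cdot\nabla\phi=0$ and vanishes for $x$ in a ball, then it vanishes everywhere. Indeed, $\phi(x,\xi)=\phi(x+\xi,\xi)$ is zero for an open set of $\xi$. Also, since the equation is nonlinear, for each $t$ there are a value of $\rho$ and a ball $B_t$ on which $U_\rho\ne0$.

\emph{Step 3: $k\ge3$ and $n\ge2$.} Second derivatives of $u$ enter the right side of \eqref{s3} only through $-\mu U_\rho D_t\rho=\mu U_\rho\im(\bar u\Delta u)$. Thus $a_{k-3}$ has order at most one, and by \eqref{raise}
\[
(\xi\cdot\eta)\,\sigma_1a_{k-3}=\frac{1}{2i}\,\mu U_\rho\bar u\,|\eta|^2 .
\]
Choosing $\eta\ne0$ orthogonal to $\xi$ gives $a_kU_\rho=0$. So $a_k$ vanishes on $B_t$, and hence everywhere. This contradicts the choice of $k$.

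\emph{Step 4: $k\ge3$ and $n=1$.} Now $a_k=c(t)\xi^k$ with $c\not\equiv0$, and $a_{k-1}=\chi\xi^{k-1}$ with $\chi_x=-\dot c$. By \eqref{s3} and \eqref{ak2} at $\xi=1$, the moment with density $kD_t(cU)-(k-1)\chi DU$ is zero. Integrating by parts,
\begin{equation}\label{oned}
\int\bigl(kc\,j\,DU_\rho+\dot cU+kcU_t\bigr)=0 .
\end{equation}
Replacing $u$ by $ue^{i\varphi}$, with $\varphi\in C_c^\infty$ real, adds $\rho\varphi_x$ to $j$ and changes nothing else. Hence $c\,D(\rho\,DU_\rho)=0$. Where $c\neq0$, the coefficient of $\rho_{xx}$ gives $U_{\rho\rho}=0$, and then that of $\rho_x$ gives $U_{\rho x}=0$. Thus $U_\rho=\kappa(t)$, and \eqref{oned} reduces to $\dot c\kappa+kc\dot\kappa=0$.

Since the equation is nonlinear, $\kappa\ne0$. So $c\kappa^k$ is a nonzero constant on each component of $\{c\ne0\}$. Such a component cannot have an endpoint in $T'$, because there $c$ would tend to zero while $\kappa$ stays bounded. Therefore $c$ has no zeros, and (b) holds.

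\emph{Step 5: $k=2$.} By \eqref{ak2}, $a_2$ is a multiple of $|\xi|^2$ for $x\in B_t$. By \eqref{s0}, the factor is constant there. The remark of Step 2 gives $a_2=\frac12\tau(t)|\xi|^2$ for all $x$. Write $a_1=Z(x,t)\cdot\xi$. Equation \eqref{s1} says that the symmetric part of $\nabla Z$ is $-\frac12\dot\tau$ times the identity, so $Z=-\frac12\dot\tau x+\Omega(t)x+\beta(t)$ with $\Omega$ antisymmetric. Moreover, $a_0=\tau U+e(x,t)$, and $C=\tau q$ by \eqref{symC}.

These are also the operators $A$ and $C$ of the moment $\tau H+\int Z\cdot j+\int e\rho$. The variational derivative of its difference with $Q$ is thus independent of $u$, and phase invariance forces it to be zero. Finally, Eqs. \eqref{balance} give
\[
\cD Q=\int(Z_t+\nabla e)\cdot j+\int\bigl[\tau F_t+\dot\tau F-\tfrac n2\dot\tau(\rho f-F)-Z\cdot\nabla F+e_t\rho\bigr].
\]
This vanishes if and only if $Z_t+\nabla e=0$ and \eqref{determ} holds. The first condition gives $\dot\Omega=0$ and the stated form of $e$.
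\end{proof}

\subsection{Condition of closure}

We can now state the general criterion.

\begin{theorem}\label{th:main}
Let the equation be nonlinear and let $m$ be a moment, of order at most two if the equation is exceptional. The following are equivalent:
\begin{itemize}
\item[{\rm(i)}] $m$ closes;
\item[{\rm(ii)}] $\cD^km\in\fE(t)$ for all $t\in T$ and all $k\ge0$;
\item[{\rm(iii)}] $\cD^km\in\fE(t)$ for all $t\in T$ and $0\le k\le d_n$.
\end{itemize}
In that case, near each time of an open dense set, $m$ satisfies a linear equation \eqref{linode} of order at most $d_n$.
\end{theorem}

\begin{proof}
Assume (i), and take an interval on which $m=\sum_{i=1}^r c_i(t)Q_i$ as in (C4). The vectors $z\in\R^r$ for which $\sum z_iQ_i$ is of type (a) form a linear subspace. For each $t_0$, the conserved moment $\sum c_i(t_0)Q_i$ equals $m$ at time $t_0$, so by our hypothesis it is not of type (b). Hence the vector $(c_i(t))$ stays in that subspace, and so do its derivatives. It follows that $\cD^km=\sum c_i^{(k)}Q_i\in\fE(t)$ for a dense set of times. The condition $\cD^km\notin\fE(t)$ expresses the independence of $d_n+1$ moments and is therefore open. This proves (ii).

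Clearly (ii) implies (iii). If (iii) holds, then $m,\dots,\cD^{d_n}m$ are dependent at every time. So (C3) holds, and the proof of Theorem \ref{th:linear} gives \eqref{linode} with $r\le d_n$.
\end{proof}

The restriction in the exceptional case cannot be dropped, since the one-dimensional cubic equation has conserved moments of every order \cite{ZSh}. It does not affect the moments used in \cite{PTM}, for which we get the following consequence.

\begin{corollary}\label{co:never}
For a nonlinear equation, none of these moments closes:
\begin{itemize}
\item $\int x_l^k\rho$ for $k\ge3$, and also for $k=2$ if $n\ge2$;
\item $\int x_l^kj_l$ for $k\ge2$, and also for $k=1$ if $n\ge2$;
\item the kinetic energies $\frac12\int|\partial_lu|^2$ and their sum $\cK$;
\item the interaction energy $J=\int G$, where $G_\rho=g$, in the model \eqref{usual}.
\end{itemize}
\end{corollary}

\begin{proof}
None of them is elementary. For the first two families this is clear from \eqref{elem}, and for $J$ it follows from \eqref{test}. A kinetic term could be elementary only if its second-order part were that of $H$. Then $\int F$ would be elementary, and \eqref{test} would give $f_\rho=0$.
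\end{proof}

\section{The solvable cases}

We now find the equations for which the quantities \eqref{basic} close.

\subsection{The linear case}

\begin{theorem}\label{th:lin}
Let $f=V(x,t)$. Then $\cI$ closes if and only if $V$ is a polynomial of degree at most two in $x$.
\end{theorem}

\begin{proof}
We have $\cD^k\cI=\re\int\bar uA_ku$, with $A_0=|x|^2$ and $A_{k+1}=\partial_tA_k+i[h,A_k]$. Let $a^{(k)}$ be the Weyl symbol of $A_k$. If $V$ is quadratic, every $a^{(k)}$ has degree at most two in $(x,\xi)$, and (C3) holds.

Conversely, take an interval on which (C4) holds. There the orders of the $A_k$ are bounded. With $w=2V+x\cdot\nabla V$ we have $A_2=4h-2w$. By induction, for $k\ge3$,
\[
a^{(k)}=-2(\xi\cdot\nabla)^{k-2}w+\text{terms of lower degree in }\xi .
\]
Thus $w$ is a polynomial in $x$ of bounded degree, and so is $V=\int_0^1s\,w(sx,t)\,ds$. Let $d$ be the largest degree of $V$ on the interval and suppose that $d\ge3$. Fix a time at which the homogeneous part $V_d$ is not zero.

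Give weight $2$ to $x$ and weight $d$ to $\xi$. In the recursion for $a^{(k)}$, the Poisson bracket with $\frac12|\xi|^2+V_d$ raises the weight by $d-2>0$. The time derivative, the lower parts of $V$ and the higher terms of the Weyl commutator all raise it by less. Hence $a^{(k)}$ has weight at most $4+k(d-2)$. Its part of that weight is the $k$th derivative of $x\cdot x$ along the flow $x'=\xi$, $\xi'=-\nabla V_d(x)$, with $t$ frozen.

To see that this polynomial is not zero we evaluate it on a complex straight-line orbit, a device familiar from the study of homogeneous potentials \cite{Yoshida}. Let $\omega$ maximize $|V_d|$ on the unit sphere, so that $\nabla V_d(\omega)=dV_d(\omega)\,\omega\ne0$. Then
\[
x(s)=z(1+s)^{-\gamma}\omega,\qquad \gamma=\frac2{d-2},\qquad z^{d-2}=-\frac{\gamma(\gamma+1)}{dV_d(\omega)},
\]
is an orbit, and no derivative of $x\cdot x=z^2(1+s)^{-2\gamma}$ vanishes at $s=0$. The symbols $a^{(k)}$ therefore have distinct top weights and are independent, contrary to (C4). So $V$ is quadratic for a dense set of times, and by continuity for all times.
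\end{proof}

\subsection{The second moment}

\begin{theorem}\label{th:second}
Let the equation be nonlinear. Then $\cI$ closes if and only if
\begin{equation}\label{second}
f=\tfrac12\lambda^2(t)|x|^2+b(t)\cdot x+c(t)+f_0,\qquad f_0=\rho^{2/n}\,\Phi(\rho^{1/n}x),
\end{equation}
where $\Phi$ is a smooth function independent of $t$ and $b(t)\cdot\nabla\Phi\equiv0$ for all $t$. In the model \eqref{usual}, this is equivalent to \eqref{answer}.
\end{theorem}

\begin{proof}
Suppose that $\cI$ closes, so that all its derivatives are elementary. Let $\Lambda=2+x\cdot\nabla-n\rho\,\partial_\rho$. By Eqs. \eqref{balance}, $\cD\cI=\cV$ and $\cD\cV=4H-2\int\Theta$ with $\Theta_\rho=\Lambda f$. Hence $\Lambda f\in\Pi$ by \eqref{test}. The eigenvalues of $\Lambda$ on $\Pi$ are $2$, $3$ and $4$. We may therefore write
\[
f=\tfrac12\lambda^2(t)|x|^2+b(t)\cdot x+c(t)+f_0,\qquad\Lambda f_0=0 .
\]
The last equation means that $f_0(sx,t,s^{-n}\rho)=s^{-2}f_0(x,t,\rho)$ for $s>0$. Taking $s=\rho^{1/n}$ gives $f_0=\rho^{2/n}\Phi(\rho^{1/n}x,t)$.

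Put $F_0=\int_0^\rho f_0\,d\rho$ and $\cE=\cK+\int F_0$, which is elementary. Equations \eqref{balance} become
\begin{subequations}\label{system}
\begin{align}
\cD\cI&=\cV,\qquad\cD\cX=\cP,\qquad\cD M=0,\\
\cD\cV&=4\cE-2\lambda^2\cI-2b\cdot\cX,\\
\cD\cE&=-\tfrac12\lambda^2\cV-b\cdot\cP+\int\partial_tF_0,\\
\cD\cP&=-\lambda^2\cX-bM-\int\nabla F_0 .
\end{align}
\end{subequations}
Thus $\cD^3\cI$ equals $4\int\partial_tF_0-6b\cdot\cP$ plus a combination of $\cI$, $\cV$ and $\cX$. By \eqref{test}, $\partial_tf_0\in\Pi$. Since $\Lambda\partial_tf_0=0$, we get $\partial_tf_0=0$. Next, $\cD^4\cI$ equals $6\int b\cdot\nabla F_0$ plus an elementary moment, so $b\cdot\nabla f_0\in\Pi$. Since $(\Lambda+1)(b\cdot\nabla f_0)=0$, this function vanishes too. We have proved \eqref{second}.

Conversely, assume \eqref{second} and let $E=\{z\in\R^n:z\cdot\nabla\Phi\equiv0\}$. Then \eqref{system} is a closed linear system on $T$ for $\cI,\cV,\cE,M$ and the projections of $\cX$ and $\cP$ on $E$.

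In the model \eqref{usual}, $\nabla f_0$ does not depend on $\rho$. It is then homogeneous of degree $-3$ in $x$ and smooth at the origin, so it is zero and $\Phi$ is constant.
\end{proof}

Many applications of the method use only radial solutions. This produces no further cases.

\begin{corollary}\label{co:radial}
Let the equation be nonlinear, and let $f$ and $u_*$ be radial in $x$. If $\cI$ closes when only radial states are considered, then \eqref{second} holds with $b=0$.
\end{corollary}

\begin{proof}
For $r=|x|>0$, the function $\tilde u=r^{(n-1)/2}u$ solves the one-dimensional equation \eqref{NLS} with
\[
\tilde f(r,t,\tilde\rho)=f(r,t,r^{1-n}\tilde\rho)+\frac{(n-1)(n-3)}{8r^2},
\]
and $\cI$ is a multiple of its second moment. In one dimension, the proofs in Sections \ref{general} and \ref{nonlinear} and the necessity argument above hold unchanged on a half-line. We have $(2+r\partial_r-\tilde\rho\,\partial_{\tilde\rho})\tilde f=\Lambda f$. Hence $f=\frac12\lambda^2r^2+br+c+f_0$, with $\Lambda f_0=0$ and $\partial_tf_0=0$. Since $\Lambda f=2\lambda^2r^2+3br+2c$ is smooth at $x=0$, we have $b=0$.
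\end{proof}

\subsection{The center and the width}

For quadratic potentials the motion of the center is given by Ehrenfest's theorem \cite{PTM}. The converse also holds.

\begin{theorem}\label{th:center}
Let the equation be nonlinear. All the components of $\cX$ close if and only if $f$ has the form \eqref{usual} with $V$ a polynomial of degree at most two in $x$.
\end{theorem}

\begin{proof}
We have $\cD^2\cX=-\int\nabla F$, which proves sufficiency. If $\cX$ closes, then $\partial_lf\in\Pi$ for each $l$. Thus $f=V+g$, where $\partial_lV$ is $\alpha_l(t)|x|^2$ plus an affine function of $x$. Suppose that $\alpha_l\ne0$ on some interval. There $\cI$ is a combination of $\cD^2\cX_l$, $\cX$ and $M$ with smooth coefficients, so it closes by Theorem \ref{th:main}. Theorem \ref{th:second} then makes $V$ quadratic, a contradiction. Hence all the $\alpha_l$ vanish.
\end{proof}

The width is a nonlinear function of the moments, and in principle it could close through a cancellation between $\cI$ and $\cX$. We now show that it cannot. Assume that the integrals $M$, $\cD^k\cX$ and $\cD^k\cI$ converge on $\cU$ without subtraction. With these values put
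\[
w_k=\cD^kW^2=\frac{\cD^k\cI}{M}-\frac1{M^2}\sum_{l=0}^k\binom kl\cD^l\cX\cdot\cD^{k-l}\cX .
\]
We say that \emph{the width closes} if the $w_k$ satisfy (C2) on an open dense set of times.

\begin{theorem}\label{th:width}
The width closes if and only if $\cI$ and $\cX$ close. For a nonlinear equation this happens exactly when $f$ has the form \eqref{answer}. For $f=V(x,t)$ it happens exactly when $V$ has degree at most two in $x$.
\end{theorem}

\begin{proof}
If $\cI$ and $\cX$ close, so does the width. Conversely, fix a time at which all the $w_k$ are functions of a continuous $Y:\cU\to\R^N$. Let $y_1=M,y_2,\dots$ be a basis, possibly infinite, of the span of $M$, the $\cD^l\cI$ and the components of the $\cD^l\cX$. Each $w_k$ is a rational function of finitely many $y_i$.

Suppose that $N+1$ of these rational functions had independent differentials at a point. They would then have them on an open dense set. By Lemma \ref{le:indep}, the variables involved are coordinates on a family of states. So $Y$ would be injective on a subfamily of dimension $N+1$, which is impossible.

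There is therefore a finite maximal set of $w_k$ with generically independent differentials, involving only $y_1,\dots,y_s$, say. On an open dense set the differential of every other $w_k$ is a combination of theirs. Hence no $w_k$ depends on a variable $y_i$ with $i>s$.

Suppose that such a variable exists, and put $\psi_l=\partial(\cD^l\cX)/\partial y_i\in\R^n$. From $\partial^2w_k/\partial y_i^2=0$ we get
\[
\sum_{l=0}^k\binom kl\psi_l\cdot\psi_{k-l}=0,\qquad k\ge0 .
\]
If $l$ were the first index with $\psi_l\ne0$, the choice $k=2l$ would give a contradiction. So all the $\psi_l$ vanish, and then $\partial w_k/\partial y_i=0$ shows that no $\cD^k\cI$ involves $y_i$ either. This is impossible, because $y_i$ lies in the span of these moments and $M$. Thus the span is finite-dimensional, and (C3) holds for $\cI$ and $\cX$.

The last two statements follow from Theorems \ref{th:lin}, \ref{th:second} and \ref{th:center}, together with $\cD^2\cX=-\int\rho\nabla V$ in the linear case.
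\end{proof}

\section{Applications}

\subsection{Laser beams and Bose-Einstein condensates}

By Theorems \ref{th:second} and \ref{th:width}, neither $\cI$ nor the width obeys an exact finite-dimensional model in any of the following cases:
\begin{itemize}
\item the cubic equation with any potential for $n=3$ or $n=1$, although the latter is integrable when $V=0$;
\item cubic-quintic and saturable media, in any dimension;
\item the two-dimensional cubic equation in an anisotropic or anharmonic trap;
\item the two-dimensional cubic equation with a nonconstant coefficient $g_0(t)$.
\end{itemize}
In the last case it is enough to apply the theorems on an interval where $g_0\dot g_0\neq0$. For the one-dimensional trapped equations of \cite{YCZK}, the only nonlinear term with an exact closure for $\cI$ is $g=g_0\rho^2+c(t)$. With losses, Section \ref{loss} shows that the nonlinear term in \eqref{answer} must be replaced by $g_0e^{(4/n)\int\sigma}\rho^{2/n}$.

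The family \eqref{second} does contain solvable inhomogeneous media. One example is $f_0=x_1\rho$ for $n=3$, which describes a condensate whose scattering length varies linearly in space. In an isotropic trap centered at the origin its second moment closes, but its width does not.

\subsection{Accuracy of finite-dimensional models}

The failure of closure can be measured.

\begin{corollary}\label{co:taylor}
Let $f$ and $m$ be independent of $t$, and suppose that $m$ does not close. For every $N$, the values of $(m,\cD m,\dots,\cD^Nm)$ on $\cU$ contain an open subset of $\R^{N+1}$. For every continuous $Y:\cU\to\R^N$ there are two states with the same $Y$ and different values of this vector.
\end{corollary}

\begin{proof}
Condition (C3) does not depend on $t$, so it fails at every time. Now apply Lemma \ref{le:indep}.
\end{proof}

Along smooth solutions, then, no model with $N$ parameters predicts $m(t)$ with error $o(t^N)$ for all data. The exponent is sharp, since the Taylor polynomial with $N$ coefficients has error $O(t^N)$.

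\section{Approximate methods: an error bound in the Thomas-Fermi limit}

A model may still be accurate for suitable data. Let $f=\frac12\lambda^2(t)|x|^2+g_0\rho^{p/2}$ with $g_0,p>0$, and put $\nu=np/2$. In this section the integrals have their usual values, and $J=\int G$ with $G=g_0\rho^{1+p/2}/(1+p/2)$. We consider a nonzero solution on $[0,t_1]$, with finite $\cI$, $\cK$ and $J$, which conserves $M$ and satisfies the virial and energy identities \cite{PTM}
\begin{equation}\label{virial}
\dot\cI=\cV,\qquad\dot\cV=4\cK+2\nu J-2\lambda^2\cI,\qquad\frac{d}{dt}(\cK+J)=-\tfrac12\lambda^2\cV .
\end{equation}
Put $X=\cI^{1/2}$, which equals $M^{1/2}W$ for centered solutions.

We compare $\rho$ with the Thomas-Fermi profile $\rho_*=(\alpha-\beta|x|^2)_+^{2/p}$ having the same mass and second moment. Matching second moments in this way is an idea used for nonlinear diffusion by Dolbeault and Toscani \cite{DT}. By convexity,
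\[
G(\rho)-G(\rho_*)\ge g_0(\alpha-\beta|x|^2)_+(\rho-\rho_*)\ge g_0(\alpha-\beta|x|^2)(\rho-\rho_*),
\]
and the last expression has integral zero. Hence $J\ge\int G(\rho_*)=BX^{-\nu}$, where by scaling $B/g_0$ depends only on $n$, $p$ and $M$. Also,
\[
\tilde\cK:=\cK-\tfrac12\dot X^2=\frac12\int\Bigl|\nabla u-i\frac{\dot X}{X}\,x\,u\Bigr|^2>0 .
\]
Thus $\delta=\tilde\cK+(J-BX^{-\nu})$ is positive. It measures how far $u$ is from a Thomas-Fermi profile with quadratic phase.

\begin{theorem}\label{th:TF}
There is a function $\theta(t)$, with values between $2$ and $\nu$, such that
\begin{equation}\label{TF}
\ddot X+\lambda^2X=\frac{\nu B}{X^{\nu+1}}+\theta\frac{\delta}{X},\qquad\dot\delta=-\theta\frac{\dot X}{X}\,\delta .
\end{equation}
Let $X_0$ solve the first equation with $\delta=0$ and the same initial data as $X$. There are $\delta_0,C>0$ such that $\delta(0)\le\delta_0$ implies
\[
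|X-X_0|+|\dot X-\dot X_0|+\delta\le C\,\delta(0)\quad\text{on }[0,t_1].
\]
These constants depend only on $t_1,\lambda^2,\nu$ and, locally uniformly, on $B,X(0),\dot X(0)$.
\end{theorem}

\begin{proof}
Equations \eqref{virial} give $\ddot X+\lambda^2X=(2\tilde\cK+\nu J)/X$, and then
\[
\frac{d}{dt}(\tilde\cK+J)=-\dot X(\ddot X+\lambda^2X)=-\frac{\dot X}{X}(2\tilde\cK+\nu J).
\]
Define $\theta$ by $\theta\delta=2\tilde\cK+\nu(J-BX^{-\nu})$. It is a convex combination of $2$ and $\nu$, and \eqref{TF} follows.

The quantity $\frac12\dot X_0^2+\frac12X_0^2+BX_0^{-\nu}$ has derivative $(1-\lambda^2)X_0\dot X_0$, so it grows at most exponentially. Hence $(X_0,\dot X_0)$ stays in a compact subset of $(0,\infty)\times\R$. Both $(X,\dot X,\delta)$ and $(X_0,\dot X_0,0)$ solve \eqref{TF} with the same $\theta$. Near the second trajectory this system has a Lipschitz constant independent of $\theta$. Gronwall's inequality gives the estimate while the first trajectory remains in that neighborhood, and hence on all of $[0,t_1]$ if $\delta_0$ is small.
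\end{proof}

The equation for $X_0$ is the scaling equation of \cite{CD,KSS}. For constant $\lambda>0$ its small oscillations have the frequency $\lambda\sqrt{2+np/2}$ found in \cite{PTM}. For $\nu=2$ we have $\theta=2$, so $X^2\delta$ is constant and \eqref{TF} is the exact Ermakov equation.

The system \eqref{TF} is invariant under $(X,\delta,B)\mapsto(sX,s^2\delta,s^{\nu+2}B)$. Let $g_0\to\infty$ at fixed mass, put $s=g_0^{1/(\nu+2)}$, and suppose that $X(0)/s$ tends to a positive limit while $\dot X(0)/s$ stays bounded. The relative error of $X_0$ on $[0,t_1]$ is then $O(\delta(0)/s^2)$ whenever this ratio is small, with no further assumption on the shape or the phase of the solution.

\section{Summary and Conclusions}

We have shown that every exact finite closure of the moment equations reduces to a linear one. For nonlinear equations, apart from high-order moments in the one-dimensional cubic case, a closed moment and all its derivatives are combinations of the quantities \eqref{elem}. The width closes only for the critical power in an isotropic harmonic trap, possibly with a uniform force. The solvable case found in \cite{PTM} is thus essentially the only one, and neither more moments nor nonlinear relations can produce another. The second moment alone closes for the larger family \eqref{second}.

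These results assume coefficients which are smooth in $x$, and they do not exclude exact reductions for special families of solutions, such as self-similar ones. For repulsive powers, Theorem \ref{th:TF} shows that the Thomas-Fermi equation for the width remains accurate on finite time intervals for data with small $\delta$.

\end{document}
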